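# Graph minor embedding can realize any distribution of degenerate ground states in quantum annealing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Transverse-field quantum annealing is biased among degenerate ground states, and a suitable graph minor embedding is known to remove the bias in one five-spin model. We prove that this is possible for every Ising model, provided that the physical graph can be chosen and the couplings between two chains may have either sign. Every model has an embedding whose chain strengths alone produce any prescribed distribution of ground states, exactly, in the adiabatic limit. In contrast, for a class of conventional embeddings that fit existing hardware topologies, almost every choice of chain strengths selects a single ground state. We also construct a linear-size embedding that needs no knowledge of the ground states and samples them fairly in the strong-chain limit. All constructions use two-body couplings, a uniform transverse field, and the linear schedule.

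*Introduction.* Quantum annealing (QA) [1] searches for ground states of an Ising model by slowly removing a transverse field. Some applications, such as the construction of SAT filters [2], need many different optimal solutions. For these, the distribution of the output matters as much as its energy.

Standard QA can suppress some ground states completely, however slowly it is run [3]. Strong bias is also seen on hardware [4,5]. Known remedies change the algorithm:

- Multi-spin drivers restore fairness, but low-order ones do not suffice in general [3,6].
- The Hamiltonian of Somma, Batista, and Ortiz (SBO) [7] gives Boltzmann samples [8,9]. It has many-body terms and retains a transverse field at readout [8].
- Random longitudinal perturbations reduce the bias on average over runs [10].
- Sieberer and Lechner [11] program the probabilities of known ground states by numerically optimizing three- and four-body constraints in a partly diabatic protocol.

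Graph minor embedding [12] leaves the algorithm unchanged and replaces each logical spin by a ferromagnetic *chain* of physical spins. It distorts thermal and quantum sampling [13], but it can also help. Maruyama, Ohzeki, and Tanaka [14] found that one embedding of a five-spin model is fair at a particular chain strength, whereas another remains unfair. They related this to the flatness of the energy landscape and suggested using embedding to mitigate bias. Later work interpreted the first two orders of perturbation theory through eigenvector centrality [15] and examined the analogous role of penalty coefficients [16]. These studies leave open whether a fair embedding exists for a general model. The difficulty is that distant ground states are coupled only at high order, so an energy mismatch at any lower order suppresses some of them [11].

In this study, we show that every Ising model has a fair embedding and, more generally, that every distribution on its ground states is attainable. We then show that conventional embeddings with long chains can be maximally unfair. Finally, we give a fair construction that is computed directly from the couplings. All results are analytical.

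*Methods.* The logical problem is

$$H_0=-\sum_{0\le i<j\le N-1}J_{ij}s_is_j,\qquad s_i=\pm1,$$

with arbitrary real couplings. Longitudinal fields are included by reading $s_0$ as an added reference spin. We write $J_{\rm tot}=\sum_{i<j}|J_{ij}|$.

As in Ref. [14], we identify configurations related by global inversion, which always have equal probabilities. A *state* is such a pair, labeled by $x_j=s_0s_j$ for $1\le j\le N-1$. Let $G$ be the set of ground states, $D=|G|$ their number, and $E_0$ their energy. Let $d$ be the Hamming distance. We denote by $\kappa\le N-1$ the smallest integer for which $G$ is connected by steps of distance at most $\kappa$.

An *embedding* is a two-body Ising Hamiltonian $\tilde H$, without fields, on $M$ spins partitioned into $N$ chains. It must satisfy three conditions.

1. The couplings inside each chain are ferromagnetic and form a spanning tree. Their values are the *chain strengths*.
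2. The couplings between chains $i$ and $j$ sum to $J_{ij}$.
3. In every ground state, all chains are unbroken, meaning that the spins of each chain agree.

Thus $\tilde H$ equals $H_0$ plus a constant on unbroken configurations, and its ground states are labeled by $G$. We call the embedding *conventional* if each nonzero $J_{ij}$ is carried by one coupler and there are no other couplings between chains.

Standard QA starts from the ground state of $-X$, where $X=\sum_{\mu=1}^M\sigma^x_\mu$, and evolves under

$$H(t)=-\left(1-\frac t\tau\right)X+\frac t\tau\tilde H .$$

All $\sigma^z_\mu$ are measured at $t=\tau$. We call the limit of the output distribution as $\tau\to\infty$ the *adiabatic distribution*.

*Results.* We first state the three results and then derive them by perturbation theory.

**Theorem 1.** Let $H_0$ be any model with $D\ge2$.

(a) There is an embedding with $M\le 2N+\kappa D+1$ for which every strictly positive distribution $p$ on $G$ is the adiabatic distribution at some choice of chain strengths. In particular, exactly fair sampling is attained.

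(b) With $M=4N+(2\kappa+2)D$, the same holds for every distribution on $G$, including those with zeros.

(c) Any embedding with the property in (a) has $M\ge N+D-1$.

The size in (a) is therefore optimal up to a factor $O(\kappa)$. The five-spin model of Refs. [3,14] has $D=3$ and $\kappa=2$, so 16 spins give all its positive distributions.

For the second result, call a spin a *port* if it is coupled to another chain. A conventional embedding is *separated* if every chain has at least three spins, each port carries only one coupling to another chain, and no chain bond joins two ports.

**Theorem 2.** Let the interaction graph of $H_0$ be connected. Separated embeddings exist in every hardware graph with a sufficiently large complete minor. Fix any separated embedding, and let the chain strengths vary independently in $(J_{\rm tot},\infty)$. Outside a set of measure zero, the adiabatic distribution is concentrated on one state. Each state in $G$ is selected on a nonempty open set of chain strengths.

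The embedding of Theorem 1 is built from the list of ground states. The third result does not need that list.

**Theorem 3.** Let $H_0$ have $B\ge1$ nonzero couplings and an energy gap $\Delta$ above $E_0$. Let $\beta>0$. From $J_{ij}$ and $\beta$ alone, one obtains in closed form two Ising Hamiltonians $H_1$ and $W$ such that $H_1+J_FW$ is an embedding for all large $J_F$. Its graph has degree bounded by an absolute constant and at most $35n$ spins, where $n\le N+2B$.

Run standard QA on the rescaled target $(H_1+J_FW)/J_F$. As $\tau\to\infty$ with $\tau/J_F\to0$, the probability of each unbroken state $x$ tends to $e^{-\beta H_0(x)}/Z$, where $Z$ is independent of $x$. All ground states thus have the same limiting probability. For $0<\eta<1$ and $\beta\ge\Delta^{-1}\ln(2^n/\eta)$, this probability is at least $1/(D+\eta)$.

We now set up the perturbation theory. Let $\tilde H$ be any Ising Hamiltonian without fields, shifted to have minimum zero. For $\lambda>0$, the Perron–Frobenius theorem gives $\tilde H-\lambda X$ a nondegenerate, positive, normalized ground state $\Psi_\lambda$. Its energy satisfies $E\le0$. Because the gap closes at $t=\tau$, the adiabatic limit needs a short argument.

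**Lemma 1.** The limit $\Psi_0=\lim_{\lambda\to0^+}\Psi_\lambda$ exists and lies in the ground space of $\tilde H$. Its squared amplitudes form the adiabatic distribution.

*Proof.* Put $\theta=t/\tau$. The eigenprojections of an analytic Hermitian matrix family continue analytically through degeneracies [17]. Hence the rank-one ground-state projection $\Pi(\theta)$ extends analytically to $\theta=1$. This gives $\Psi_0$, which satisfies $\tilde H\Psi_0=0$ by continuity.

For fixed $\zeta>0$, the gap is bounded below on $[0,1-\zeta]$. The adiabatic theorem [18] then gives $\langle\Pi\rangle\to1$ at $\theta=1-\zeta$ as $\tau\to\infty$. Since $\Pi$ commutes with $H$, we have $d\langle\Pi\rangle/d\theta=\langle\Pi'\rangle$. The remaining interval therefore changes $\langle\Pi\rangle$ by at most $\zeta\max\|\Pi'\|$, uniformly in $\tau$. Letting $\zeta\to0$ proves the claim. ∎

We work in the inversion-symmetric sector, which contains $\Psi_\lambda$. Let $P$ project onto the ground space of $\tilde H$, and put $Q=1-P$ and $\psi=P\Psi_\lambda$. Let $R$ be the inverse of $\tilde H-E$ on the range of $Q$, extended by zero. In all models below, no two ground configurations differ by one flip, so $PXP=0$. Iterating $Q\Psi_\lambda=\lambda RX\Psi_\lambda$ gives, for small $\lambda$, the exact equation

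$$(E+\Sigma)\psi=0,\qquad \Sigma=\sum_{m\ge2}\lambda^mPX(RX)^{m-1}P. \tag{1}$$

The matrix $\Sigma$ is real and symmetric. Its element $\Sigma_{xy}$ is a sum over walks of single flips from a fixed configuration of $x$ to either configuration of $y$, passing only through excited configurations. Every walk has positive weight.

The matrix $-(E+\Sigma)$ is a Schur complement of $\tilde H-\lambda X-E\ge0$, so it is positive semidefinite. Hence $\psi$ belongs to the largest eigenvalue of $\Sigma$. Dividing by $\lambda^2$ and letting $\lambda\to0$, we find that $\Psi_0$ belongs to the largest eigenvalue of

$$A^{(2)}=PXR|_{E=0}XP, \tag{2}$$

which is the matrix studied in Refs. [14,15]. Equation (2) suffices for Theorems 2 and 3. Theorem 1 needs the higher orders of Eq. (1).

*Proof of Theorem 1.* We attach to chain 0 several spins for each ground state, which are easy to flip only in that state. Their fluctuations let us adjust its energy order by order. The ground states can be connected without reversing chain 0, so the added spins do not increase the number of orders to be adjusted.

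*Step 1: the embedding.* Take $(L,K)=(2,\kappa)$ in case (a) and $(L,K)=(4,2\kappa+2)$ in case (b). Chain $i$ is a star with center $a_i$ and $L-1$ *plain* leaves. Chain 0 also has *control* leaves $c_{zk}$, for $z\in G$ and $1\le k\le K$, and one more plain leaf if $DK$ is odd. Every chain then has even size, and $M$ is as stated.

Write $x_j=a_0a_j$ and $\nu_{zk}=(1-a_0c_{zk})/2\in\{0,1\}$. For positive parameters $\epsilon$ and $\delta_{zk}$, define

$$\tilde H=H_*+\epsilon\sum_{z,k}\delta_{zk}\nu_{zk},$$

$$H_*=\big[H_0(a)-E_0\big]+\sum_i\sum_{b}\frac{1-a_ib}{2}+\sum_{z,k}\nu_{zk}\,d(x,z),$$

where $b$ runs over the plain leaves of chain $i$. Using $a_0^2=1$, we have

$$\nu_{zk}\,d(x,z)=\frac{N-1}{4}(1-a_0c_{zk})-\frac14\sum_{j\ge1}z_j(a_0-c_{zk})a_j. \tag{3}$$

This is a ferromagnetic chain bond plus two-body couplings that sum to zero between chains 0 and $j$. Conditions 1 and 2 follow. Every term in the definition of $\tilde H$ is nonnegative, and all vanish exactly on the unbroken ground states, which gives condition 3. The parameters enter only through the chain strengths $(N-1)/4+\epsilon\delta_{zk}/2$.

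*Step 2: analyticity.* Put $\lambda=\epsilon g$, $E=\epsilon e$, and $u=g^2$. Apply Eq. (1) to $\tilde H/\epsilon-gX$, so that it reads $(e+\Sigma)\psi=0$. The entries of the diagonal matrix $R$ on excited configurations become

$$\frac{\epsilon}{H_*+\epsilon\left(\sum\delta_{zk}\nu_{zk}-e\right)}\quad(H_*>0),\qquad \frac1{\sum\delta_{zk}\nu_{zk}-e}\quad(H_*=0). \tag{4}$$

In the second case at least one $\nu_{zk}$ equals one. Both expressions are therefore analytic near $\epsilon=e=0$ and $\delta=\delta^0$, where we choose $\delta^0_{zk}=k$.

All chains have even size, so only walks of even length contribute. Consequently $\Sigma$ is jointly analytic in $(u,e,\epsilon,\delta)$ near $(0,0,0,\delta^0)$ and is divisible by $u$. For $x\ne y$, a walk must reverse a whole chain, so $\Sigma_{xy}$ is divisible by $u^{L/2}$.

*Step 3: local energies.* Let $\phi_x=\sqrt{p_x}$ in case (a) and $\phi_x=\sqrt{p_x}+u$ in case (b). Define

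$$F_x(u,e,\epsilon,\delta)=e+\sum_{y\in G}\Sigma_{xy}\frac{\phi_y}{\phi_x}.$$

The function $F_x-e$ is analytic and divisible by $u$. This remains true when $p_x=0$, because the off-diagonal elements are divisible by $u^2$ in case (b). By the implicit function theorem, $F_x=0$ has a unique small solution $e=e_x(u,\epsilon,\delta)$. It is analytic and vanishes at $u=0$.

We can compute $e_x$ at $\epsilon=0$. There, Eq. (4) removes every walk that visits a configuration with $H_*>0$. Starting from $x\in G$, only the spins $c_{x1},\dots,c_{xK}$ can flip while keeping $H_*=0$. Thus $\Sigma$ is diagonal, and $F_x=0$ is Eq. (1) for the independent spins with Hamiltonian $\sum_k(\delta_{xk}\nu_{xk}-g\sigma^x_{xk})$. Hence $e_x$ is their ground energy:

$$e_x(u,0,\delta)=\sum_{k=1}^K\left(\frac{\delta_{xk}}2-\sqrt{\frac{\delta_{xk}^2}4+u}\right)=\sum_{r\ge1}(-1)^rC_{r-1}u^r\sum_{k=1}^K\delta_{xk}^{1-2r}. \tag{5}$$

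Here $C_m=\binom{2m}{m}/(m+1)$.

*Step 4: choice of chain strengths.* Consider the $DK$ Taylor coefficients of $u,\dots,u^K$ in the functions $e_x$. They depend analytically on $(\epsilon,\delta)$, and at $(0,\delta^0)$ they are independent of $x$. By Eq. (5), their Jacobian with respect to $\delta$ at that point has $D$ identical diagonal blocks, with entries

$$(-1)^rC_{r-1}(1-2r)\,k^{-2r},\qquad 1\le r,k\le K.$$

Up to nonzero row and column factors, each block is a Vandermonde matrix in the distinct numbers $k^{-2}$. The Jacobian is therefore invertible.

The implicit function theorem gives $\delta(\epsilon)$ near $\delta^0$ that keeps all $DK$ coefficients at their values at $(0,\delta^0)$. Fix a small $\epsilon>0$ and this positive $\delta(\epsilon)$. The embedding is now fixed, and

$$e_x-e_y=O(u^{K+1})\qquad\text{for all }x,y\in G. \tag{6}$$

*Step 5: the limiting state.* Let $u\to0^+$, and let $e$ and $\psi$ belong to the true ground state. Then $e\to0$ and $\|\psi\|\to1$. The mean value theorem gives $F_x=(1+O(u))(e-e_x)$. By the symmetry of $\Sigma$,

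$$\sum_x\psi_x\phi_xF_x=\phi^{\mathsf T}(e+\Sigma)\psi=0.$$

All $\psi_x\phi_x$ are positive, so $e$ lies between $\min_xe_x$ and $\max_xe_x$. Equation (6) now gives $F_x=O(u^{K+1})$ for every $x$.

Write $\psi_x=f_x\phi_x$. Substituting $2f_xf_y=f_x^2+f_y^2-(f_x-f_y)^2$ into $\psi^{\mathsf T}(e+\Sigma)\psi=0$ yields

$$\frac12\sum_{x,y}\Sigma_{xy}\phi_x\phi_y(f_x-f_y)^2=\sum_x\psi_x^2F_x=O(u^{K+1}). \tag{7}$$

Every term on the left is nonnegative.

For $x\neq y$, consider a walk that reverses, one spin at a time, the chains $j\ge1$ with $x_j\ne y_j$. Choose its first and last flips in the same chain. That chain is broken at every intermediate step, so the walk contributes to $\Sigma_{xy}$. Therefore $\Sigma_{xy}\ge c\,u^{Ld(x,y)/2}$ for some constant $c>0$.

The product $\phi_x\phi_y$ is a positive constant in case (a) and is at least $u^2$ in case (b). By our choice of $K$, in both cases $\Sigma_{xy}\phi_x\phi_y\ge c'u^K$ with $c'>0$ whenever $1\le d(x,y)\le\kappa$. Equation (7) gives $f_x-f_y=O(\sqrt u)$ for these pairs, and these pairs connect $G$.

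Thus $\psi=f_{x_0}\phi+O(\sqrt u)$ for any fixed $x_0\in G$. Since $f_{x_0}>0$ and both norms tend to one, $\psi_x\to\sqrt{p_x}$. Lemma 1 proves (a) and (b).

*Step 6: the lower bound.* An embedding has $M-N$ chain strengths. The vector $\Psi_\lambda$ is specified by polynomial equations and inequalities in these strengths, $\lambda$, and $E$. Its limit is therefore defined by a first-order formula over the reals. By the Tarski–Seidenberg theorem, the adiabatic distribution is a semialgebraic function of the chain strengths. Such a function cannot increase dimension [19]. The positive distributions have dimension $D-1$, so $M-N\ge D-1$. ∎

*Proof of Theorem 2.* Replace each logical spin of degree $m$ by a path of $2m+1$ spins, with ports at the even positions. This is a separated embedding with maximum degree at most three. Any minor of maximum degree at most three occurs as a subdivision in the host graph [20]. Assign the new vertices on each chain bond to that chain, and those on each edge between chains to one of its two chains. The embedding remains separated. This applies, for example, to sufficiently large Chimera and Pegasus graphs [12,21].

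Now fix any separated embedding. Breaking a chain bond costs more than $2J_{\rm tot}$, so condition 3 holds. Distinct ground configurations differ in at least three spins, and hence $A^{(2)}$ is diagonal.

Let $I_\mu$ be the sum of the chain strengths at spin $\mu$. Flipping a port of the logical bond $ij$ costs $2(I_\mu+J_{ij}s_is_j)$. Flipping any other spin costs $2I_\mu$. If $U(x)$ is the set of logical bonds that are unsatisfied in $x$, then

$$A^{(2)}_{xx}=\text{const}+\sum_{ij\in U(x)}w_{ij},\qquad w_{ij}=\sum_{\mu\text{ port of }ij}\frac{|J_{ij}|}{I_\mu^2-J_{ij}^2}. \tag{8}$$

Fix $z\in G$. All ground states have the same value of $\sum_{ij\in U(x)}|J_{ij}|$. Thus $U(z)\subseteq U(x)$ implies $U(z)=U(x)$, and connectedness then gives $x=z$.

Give strength $2J_{\rm tot}$ to the chain bonds that touch a port of a bond in $U(z)$, and let all other chain strengths grow. No chain bond joins two ports, so $w_{ij}\to0$ outside $U(z)$. On $U(z)$, the weights stay fixed and positive. Eventually $z$ is the unique maximizer of Eq. (8), and this persists on an open set. By Eq. (2), $z$ then has probability one.

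It also follows that, for $x\ne z$, the difference $A^{(2)}_{zz}-A^{(2)}_{xx}$ is a nonzero rational function of the chain strengths. It vanishes only on a set of measure zero. Outside the finite union of these sets, the maximizer is unique. ∎

For Theorem 3, we need to write a local function as a sum of inverse excitation energies.

**Lemma 2.** For every real function $f$ on $\{\pm1\}^k$, there are explicit numbers $\gamma_z>0$ such that

$$\sum_{z\in\{\pm1\}^k}\gamma_z\left[\frac1{1+d(y,z)}+\frac1{2+d(y,-z)}\right]=f(y)+\text{const}.$$

*Proof.* The kernel in brackets equals $\int_0^1\big(q^{d(y,z)}+q^{1+d(y,-z)}\big)dq$. Summing over one coordinate at a time shows that $\chi_S(z)=\prod_{i\in S}z_i$ is an eigenvector with eigenvalue

$$\omega_S=\int_0^1(1+q)^{k-|S|}(1-q)^{|S|}\left[1+(-1)^{|S|}q\right]dq>0.$$

Expand $f=\sum_S\hat f_S\chi_S$ and take $\gamma_z=1+\sum_S\big(|\hat f_S|+\hat f_S\chi_S(z)\big)/\omega_S$. These numbers are positive, and their $z$-independent part contributes only a constant. ∎

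*Proof of Theorem 3.* We first reduce the degree. Replace each logical spin $i\ge1$ by a path of $\max(1,\deg i)$ *sites*, each carrying at most one logical coupling. There are $n\le N+2B$ sites. Let $y\in\{\pm1\}^n$ give their values relative to spin 0.

Define $H_1(y)$ as the sum of the logical couplings and a term $J_{\rm tot}(1-y_jy_{j'})$ for each path bond. It equals $H_0$ when the paths are unbroken. Otherwise $H_1\ge J_{\rm tot}\ge E_0+\Delta$.

Let $y^j$ be $y$ with site $j$ reversed, and put

$$\rho_j(y)=\exp\left\{-\tfrac\beta2\left[H_1(y^j)-H_1(y)\right]\right\}.$$

This function depends only on a set $S_j\ni j$ of at most four sites. Apply Lemma 2 to $-2\rho_j$ to obtain weights $\gamma_{jz}$ for $z\in\{\pm1\}^{S_j}$.

Represent site $j$ by two physical spins $a_j$ and $b_j$. Chain 0 consists of a path $r_1,\dots,r_n$, with two leaves $c_{jz}$ and $c'_{jz}$ attached to $r_j$ for each $z$. This uses at most $35n$ spins. Put $\nu_{jz}=(1-r_jc_{jz})/2$, $\nu'_{jz}=(1-r_jc'_{jz})/2$, and $\xi_j=(r_ja_i)_{i\in S_j}$. Define

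$$W=\sum_j\frac{1-a_jb_j}2+\sum_{j<n}\frac{1-r_jr_{j+1}}2+\sum_{j,z}\frac{\nu_{jz}[1+d(\xi_j,z)]+\nu'_{jz}[2+d(\xi_j,-z)]}{\gamma_{jz}}.$$

Place $H_1$ on the spins $a_j$, using $r_j$ for any coupling of site $j$ to spin 0.

As in Eq. (3), $W$ consists of ferromagnetic chain bonds and two-body couplings that sum to zero between chains. Each site lies in at most four sets $S_j$, so the degree is bounded. Moreover $W\ge0$, with equality exactly when chain 0 is unbroken and $a_j=b_j$ for all $j$. The ground states of $W$ are thus labeled by all $y\in\{\pm1\}^n$. For large $J_F$, the ground states of $H_1+J_FW$ are those among them that minimize $H_1(y)$. Hence it is an embedding of $H_0$.

We evaluate Eq. (2) for the target $W$. There are three kinds of first flip.

- Flipping $a_j$ or $b_j$ costs 1. The second flip either undoes it or completes the reversal of site $j$. These walks contribute $2+2X_j$, where $X_j|y\rangle=|y^j\rangle$.
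- Flipping a leaf of $r_j$ and flipping it back contributes, summed over the leaves, $-2\rho_j(y)+\text{const}$ by Lemma 2.
- Flipping $r_j$ breaks its path bonds and all its leaf bonds. Since $d(\xi,z)+d(\xi,-z)=|S_j|$, the cost is independent of $y$. The flip must be undone, so it contributes a constant.

Therefore

$$A^{(2)}=\text{const}-2\sum_j(\rho_j-X_j). \tag{9}$$

The sum is the SBO Hamiltonian [7] of $H_1$. Each of its terms annihilates the positive vector with components $e^{-\beta H_1(y)/2}$. The matrix $A^{(2)}$ is nonnegative and irreducible, so this vector spans its leading eigenspace. By Lemma 1, the adiabatic distribution of $W$ is exactly $e^{-\beta H_1(y)}/Z$, with $Z=\sum_ye^{-\beta H_1(y)}$.

The actual target is $W+H_1/J_F$. By Duhamel's formula, its final state differs in norm from that for $W$ by at most

$$\int_0^\tau\frac t\tau\,\frac{\|H_1\|}{J_F}\,dt=\frac{\tau\|H_1\|}{2J_F}.$$

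This proves the stated limit. Finally, $Ze^{\beta E_0}\le D+2^ne^{-\beta\Delta}\le D+\eta$. ∎

*Discussion.* We have shown that the fair embedding found in Ref. [14] has a counterpart for every Ising model. By Theorem 1, the logical problem places no restriction on the adiabatic distribution beyond its support in $G$ and inversion symmetry. Theorem 2 shows that chain strengths can also produce the largest possible bias on existing hardware topologies.

The closest earlier result on prescribed probabilities is that of Sieberer and Lechner [11]. They observed that second-order shifts dominate the tunneling between distant ground states, which is the mechanism behind Theorem 2, and they therefore relied on diabatic transitions. Theorem 1 overcomes this obstruction adiabatically, with two-body couplings and a guarantee for every model and every target. Theorem 3 removes both the many-body terms and the final transverse field of the method in Ref. [8].

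Several ingredients are known. Dickson [22] and Chancellor [23] used auxiliary spins to shift fluctuation energies. Bravyi and Hastings [24] simulated stoquastic Hamiltonians by transverse-field Ising models through perturbative reductions. Step 5 adapts the standard local-energy bound and ground-state transformation. The additions here are the independent control of every required order from a single chain, and the exact realization of Eq. (9) by an embedding.

Our results also limit the predictive power of flatness. The index of Refs. [14,15] uses only the off-diagonal elements of $A^{(2)}$, a simplification those authors note. In Theorem 1(a), these elements equal 2 when $d(x,y)=1$ and vanish otherwise, whatever $p$ is. The index therefore cannot determine the probabilities in general. Including the diagonal does not always help. If no two states in $G$ are adjacent, the tuned $A^{(2)}$ is a multiple of the identity for every positive $p$.

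The constructions have practical costs. Theorem 1 requires knowledge of $G$ and precise tuning, although by continuity any fixed accuracy is reached at finite $\tau$ on an open set of couplings. In Theorem 3, the problem acts through the energies of broken chains. It needs couplings whose range grows exponentially with $\beta J_{\rm tot}$, and it makes no claim about $\tau\to\infty$ at fixed $J_F$. We give no bound on the annealing time, and we do not treat thermal noise or control errors.

Theorems 1 and 3 also use specially designed graphs with mutually canceling couplers. Some such freedom is necessary in Theorem 1, since a conventional embedding cannot correlate two uncoupled spins. Whether the uniform distribution can always be reached by a conventional embedding in a fixed topology such as Pegasus remains open.
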